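\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmMain}{Theorem~\ref{thm:main}}
\newtheorem*{thmDensity}{Theorem~\ref{thm:density}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\size}{size}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\SQ}{\mathbb{S}_{\mathbb{Q}}}
\newcommand{\CQ}{\mathbb{C}_{\mathbb{Q}}}
\newcommand{\Tc}{\mathcal{T}_{\Delta}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\emm}{\mathrm{e}}
\newcommand{\numP}{\mathsf{\#P}}
\newcommand{\NormIsing}{\#\mathsf{IsingNorm}(\lambda,b,\Delta,K)}
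\newcommand{\ArgIsing}{\#\mathsf{IsingArg}(\lambda,b,\Delta,\rho)}
\newcommand{\prob}[3]{\begin{description}
\item[Name] #1 \item[Instance] #2 \item[Output] #3 \end{description}}

\title[Hardness of the ferromagnetic Ising model on the Lee--Yang arc]
{A short proof of the hardness of the ferromagnetic Ising model on the Lee--Yang arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of approximating the partition function of the ferromagnetic Ising model on graphs of maximum degree $\Delta\geq 3$, with edge interaction $b\in(0,1)$ and external field $\lambda$ on the unit circle. Buys, Galanis, Patel and Regts proved that this problem is $\numP$-hard on the arc where the Lee--Yang zeros are dense: at all non-real rational points when $b\leq \frac{\Delta-2}{\Delta}$, and at a dense set of points for larger $b$.

We give a short elementary proof of their theorem. In place of their analysis of Julia sets and their case distinction on the degree, we use one extremal tree and the fact that a closed subsemigroup of the circle is a group. The reduction starts from the zero-field model, where all weights are positive. For every rational $b\in(0,1)$ the proof gives hardness at all non-real rational points in the interior of the arc. This confirms a conjecture of the same authors, except at the two endpoints of the arc.
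\end{abstract}

\maketitle

\section{Introduction}

In the Ising model on a graph $G=(V,E)$, a configuration is a map $\sigma:V\to\{+1,-1\}$. Write $n_+(\sigma)$ for the number of vertices with spin $+1$, and $\delta(\sigma)$ for the number of edges whose ends have opposite spins. The \emph{partition function} with external field $\lambda$ and edge interaction $b$ is
\[
Z_G(\lambda,b)=\sum_{\sigma:V\to\{+1,-1\}}\lambda^{n_+(\sigma)}\,b^{\delta(\sigma)}.
\]
This paper concerns the complexity of approximating $Z_G(\lambda,b)$ on bounded-degree graphs, for complex $\lambda$ and for $b$ in the ferromagnetic range $(0,1)$.

By the theorem of Lee and Yang~\cite{LY}, $Z_G(\lambda,b)$ can vanish only when $|\lambda|=1$. Building on the interpolation method~\cite{Barvinok,PatelRegts}, Liu, Sinclair and Srivastava~\cite{LSS} turned this into a deterministic approximation scheme on bounded-degree graphs whenever $|\lambda|\neq1$. At $\lambda=1$ there is the randomised scheme of Jerrum and Sinclair~\cite{JS}. Peters and Regts~\cite{PR} then located the zeros for graphs of maximum degree at most $\Delta$. They are dense in the whole circle if $b\leq\frac{\Delta-2}{\Delta}$. For larger $b$ they are dense in an arc around $-1$, and the rest of the circle is zero-free and admits an approximation scheme.

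Buys, Galanis, Patel and Regts~\cite{BGPR} proved the matching $\numP$-hardness result on the arc of zeros. Their proof follows the strategy of Goldberg and Jerrum~\cite{GJ}, Goldberg and Guo~\cite{GG}, and Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite{BGGS}: first construct gadgets that simulate a dense set of parameters, and then use them in a binary search that converts approximate evaluation into exact evaluation. Both steps are long in~\cite{BGPR}, particularly the first. The strategy has since been developed further for the independence polynomial~\cite{dBBGPR} and for the Ising model with complex edge interaction~\cite{GGH}. Bencs, Huijben and Regts~\cite{BHR} streamlined its second step in their work on the chromatic polynomial. We are not aware of an earlier simplification of the gadget construction of~\cite{BGPR}.

Here we give short arguments for both steps. We rely on two published results, both of which are also used in~\cite{BGPR}. One is the description of the arc of zeros in~\cite{PR}, which is needed to state the theorem. The other is the $\numP$-hardness of evaluating the partition function exactly (Theorem~\ref{thm:exact} below).

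\subsection{Our results}\label{sec:results}
Let $\Sb$ be the unit circle, let $\CQ=\mathbb{Q}+\im\mathbb{Q}$, and let $\SQ=\Sb\cap\CQ$. The set $\SQ$ is dense in $\Sb$, because it contains $(s+\im)/(s-\im)$ for every rational $s$. For fixed $\lambda\in\SQ$, rational $b\in(0,1)$, an integer $\Delta\geq3$ and constants $K>1$ and $\rho>0$, we study the following two problems from~\cite{BGPR}.

\prob{$\NormIsing$.}{A graph $G$ whose degrees are at most $\Delta$.}{A rational $\widehat N$ with $\widehat N/K\leq|Z_G(\lambda,b)|\leq K\widehat N$. Every rational is accepted when $Z_G(\lambda,b)=0$.}

\prob{$\ArgIsing$.}{A graph $G$ whose degrees are at most $\Delta$.}{A rational $\widehat A$ within distance $\rho$ of some argument of $Z_G(\lambda,b)$. Every rational is accepted when $Z_G(\lambda,b)=0$.}

Hardness refers to polynomial-time Turing reductions. All graphs on which we query these problems are simple.

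Put $I(\theta)=\{\emm^{\im\vartheta}:|\vartheta|<\theta\}$. For $b\in(\frac{\Delta-2}{\Delta},1)$, let $\theta_b\in(0,\pi)$ be the angle of Peters and Regts~\cite[Theorem~A, Corollary~4 and Theorem~5]{PR}. As in~\cite{BGPR}, it is specified by two properties:
\begin{itemize}
\item[(i)] no graph $G$ of maximum degree at most $\Delta$ has a zero of $Z_G(\cdot,b)$ in $I(\theta_b)$;
\item[(ii)] the zeros of $Z_T(\cdot,b)$, taken over all trees $T$ of maximum degree at most $\Delta$, are dense in $\Sb\setminus I(\theta_b)$.
\end{itemize}
For $b\in(0,\frac{\Delta-2}{\Delta}]$ we set $\theta_b=0$.

\newcommand{\statemain}{Let $\Delta\geq3$ be an integer, let $b\in(0,1)$ be rational, and let $K=1.001$ and $\rho=\pi/40$. If $\lambda=\emm^{\im\theta}\in\SQ$ with $\theta_b<|\theta|<\pi$, then $\NormIsing$ and $\ArgIsing$ are $\numP$-hard. In particular:
\begin{itemize}
\item[(a)] if $b\leq\frac{\Delta-2}{\Delta}$, both problems are $\numP$-hard for every $\lambda\in\SQ\setminus\{\pm1\}$;
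\item[(b)] if $b>\frac{\Delta-2}{\Delta}$, the $\lambda\in\SQ$ for which both problems are $\numP$-hard are dense in $\Sb\setminus I(\theta_b)$.
\end{itemize}}
\begin{theorem}\label{thm:main}
\statemain
\end{theorem}

Statements (a) and (b) together are the main theorem of~\cite{BGPR}.

\begin{remark}
For $b>\frac{\Delta-2}{\Delta}$, it is conjectured in~\cite[Section~1.1]{BGPR} that hardness holds at every non-real $\lambda\in\SQ\setminus I(\theta_b)$. Theorem~\ref{thm:main} proves this for $\lambda\neq\emm^{\pm\im\theta_b}$. We make no claim about these two endpoints, should they belong to $\SQ$.
\end{remark}

\section{Proof outline}\label{sec:outline}

Throughout, $\Delta\geq3$, $d=\Delta-1$, $b\in(0,1)$ and $\lambda=\emm^{\im\theta}\in\Sb$.

\subsection{Rooted-tree gadgets}
Let $\Tc$ be the set of rooted trees in which every vertex has at most $d$ children. For a rooted tree $T$, let $Z^+_T$ and $Z^-_T$ be the parts of the sum $Z_T(\lambda,b)$ in which the root has spin $+1$ and $-1$, respectively. The \emph{field} of $T$ is $\xi(T)=Z_T^+/Z_T^-$. The \emph{branches} of $T$ are the subtrees rooted at the children of its root. Fields obey a standard recursion, which involves the M\"obius transformation
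\[
g(z)=\frac{z+b}{bz+1}.
\]
This map fixes $\pm1$ and restricts to a homeomorphism of $\Sb$.

\begin{lemma}\label{lem:recursion}
If $T$ has branches $T_1,\dots,T_k$, where $k\geq0$, then $Z_T^-\neq0$ and
\[
\xi(T)=\lambda\prod_{j=1}^k g(\xi(T_j))\in\Sb.
\]
\end{lemma}
\begin{proof}
Summing over each branch separately gives
\begin{equation}\label{eq:recursion}
Z_T^+=\lambda\prod_{j=1}^k\big(Z_{T_j}^++bZ_{T_j}^-\big),\qquad
Z_T^-=\prod_{j=1}^k\big(bZ_{T_j}^++Z_{T_j}^-\big).
\end{equation}
By induction $|Z^+_{T_j}|=|Z^-_{T_j}|\neq0$. Since $b<1$, no factor vanishes, and we may divide.
\end{proof}

The gadgets for the reduction come from the following theorem.

\newcommand{\statedensity}{Let $\Delta\geq3$, $b\in(0,1)$ and $\lambda=\emm^{\im\theta}$ with $\theta_b<|\theta|<\pi$. Then the fields of the trees in $\Tc$ with root degree $1$ are dense in $\Sb$.}
\begin{theorem}\label{thm:density}
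\statedensity
\end{theorem}

Neither $b$ nor $\lambda$ has to be rational here.

\subsection{Density via an extremal tree}
Suppose that a tree $S\in\Tc$ has field $\mu$ and root degree at most $d-1$. There is room for one more branch at its root, so the set of fields is closed under $z\mapsto\mu g(z)$. If this map is conjugate to an irrational rotation, the fields are dense. This observation is from~\cite{BGPR}. There it is the last stage of an induction on the degree, which uses hyperbolicity on the Julia set, a Cantor-set construction and separate arguments for nine small degrees. Rational rotations are excluded by a computer calculation of the rational points on three elliptic curves.

We find a suitable $S$ directly. Let $\beta=\arccos b$. The map $z\mapsto\mu g(z)$ is \emph{elliptic}, that is, conjugate to a rotation, when the argument of $\mu$ lies in $(\pi-2\beta,\pi)$. We lift arguments to the real line and take a smallest tree whose argument exceeds $\pi-\beta$. Each of its branches contributes at most $\beta$ to this argument. Deleting one branch therefore frees a place at the root and leaves the argument in the elliptic range.

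The angle of the rotation turns out not to matter. For any elliptic map, a short argument shows that the closure of the set of fields is a subgroup of $\Sb$ that is invariant under $g$. Such a subgroup is the whole circle once it contains a non-real point.

\subsection{The reduction}
Density lets us approximate any field in $\Sb$ to within $\epsilon$ by a tree with $O(\log(1/\epsilon))$ vertices. A vertex of degree two with field $-1$ forces its neighbours to have equal spins, and this removes the degree bound. We can thus simulate arbitrary graphs with an arbitrary field from $\SQ$ at each vertex.

We give field $1$ to all vertices except two, $u$ and $v$. For suitable fields at $u$ and $v$, depending on a real parameter $s$, the partition function is a known multiple of $Z_G(1,b)(s-c)$, where $c$ is the correlation of the spins at $u$ and $v$ when $\lambda=1$. Either oracle then locates $c$ by a binary search in $[-1,1]$, and such correlations determine $Z_G(1,b)$. Since $Z_G(1,b)$ is positive, the zero-free region and the analysis of degenerate cases in~\cite[Section~8]{BGPR} are not needed.

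\subsection{Outline}
Section~\ref{sec:density} proves Theorem~\ref{thm:density}, and Section~\ref{sec:fast} makes it algorithmic. Section~\ref{sec:reduction} contains the reduction and the proof of Theorem~\ref{thm:main}.

\section{Density of fields}\label{sec:density}

\subsection{Lifting fields to the real line}
For $z\in\Sb$ we have $zg'(z)/g(z)=(1-b^2)/(1+b^2+2b\Real z)$. Hence $g(\emm^{\im x})=\emm^{\im\gamma(x)}$, where $\gamma:\mathbb{R}\to\mathbb{R}$ is the increasing function given by
\begin{equation}\label{eq:gamma}
\gamma(0)=0,\qquad
\gamma'(x)=\frac{1-b^2}{1+b^2+2b\cos x}\in\Big[\frac{1-b}{1+b},\,\frac{1+b}{1-b}\Big].
\end{equation}
For $\theta>0$, define the \emph{angle} of a rooted tree $T$ with branches $T_1,\dots,T_k$ recursively by
\[
\phi_\theta(T)=\theta+\sum_{j=1}^k\gamma\big(\phi_\theta(T_j)\big).
\]
This is a real number, and we do not reduce it modulo $2\pi$. By induction it is positive and increasing in $\theta$. By Lemma~\ref{lem:recursion}, the field of $T$ at $\lambda=\emm^{\im\theta}$ is $\emm^{\im\phi_\theta(T)}$.

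The hypothesis $\theta>\theta_b$ enters the proof only through the next lemma.

\begin{lemma}\label{lem:winding}
If $\theta_b<\theta<\pi$, then $\phi_\theta(T)\geq\pi$ for some $T\in\Tc$.
\end{lemma}
\begin{proof}
Suppose that $b\leq\frac{\Delta-2}{\Delta}=\frac{d-1}{d+1}$. Then $\gamma'\geq1/d$ by~\eqref{eq:gamma}, so $\theta+d\gamma(x)\geq\theta+x$ for $x\geq0$. The complete $d$-ary tree with $n$ levels therefore has angle at least $n\theta$, and we take $n\geq\pi/\theta$.

Suppose that $b>\frac{\Delta-2}{\Delta}$. By property (ii) of $\theta_b$, there are $\theta'\in(0,\theta)$ and a tree $T$ of maximum degree at most $\Delta$ with $Z_T(\emm^{\im\theta'},b)=0$. Root $T$ at a leaf, so that $T\in\Tc$. Its field at $\emm^{\im\theta'}$ is $-1$, so $\phi_{\theta'}(T)$ is a positive odd multiple of $\pi$. Hence $\phi_\theta(T)\geq\phi_{\theta'}(T)\geq\pi$.
\end{proof}

\subsection{Obtaining an elliptic map}
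Let $\beta=\arccos b\in(0,\pi/2)$. At the point $z=\emm^{\im(\pi-\beta)}=-b+\im\sin\beta$ we have $z+b=\im\sin\beta$ and $bz+1=\im\emm^{-\im\beta}\sin\beta$, so $g(z)=\emm^{\im\beta}$. Since $g$ is injective and fixes $\pm1$, the function $\gamma$ maps $[0,\pi]$ onto itself. Therefore
\begin{equation}\label{eq:beta}
\gamma(\pi-\beta)=\beta.
\end{equation}

\begin{lemma}\label{lem:extremal}
If $\theta_b<\theta<\pi$, then some $S\in\Tc$ with root degree at most $d-1$ satisfies
\[
\pi-2\beta<\phi_\theta(S)<\pi.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:winding} there is a tree $T\in\Tc$ with $\phi_\theta(T)>\pi-\beta$. Choose one with the fewest vertices. If $T$ is a single vertex, its angle is $\theta<\pi$, and we take $S=T$. Otherwise, let $S$ be obtained from $T$ by deleting one branch $T_1$. Then $S$ has root degree at most $d-1$. By minimality, both $S$ and $T_1$ have angle at most $\pi-\beta$. So~\eqref{eq:beta} gives
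\[
\phi_\theta(S)=\phi_\theta(T)-\gamma\big(\phi_\theta(T_1)\big)>(\pi-\beta)-\beta.\qedhere
\]
\end{proof}

We will twice use a familiar consequence of the pigeonhole principle:
\begin{equation}\label{eq:return}
\text{for every $\zeta\in\Sb$ there are integers $n_j\to\infty$ such that $\zeta^{n_j}\to1$.}
\end{equation}

\begin{lemma}\label{lem:elliptic}
Let $\mu=\emm^{\im\phi}$ with $\pi-2\beta<\phi<\pi$, and let $h(z)=\mu g(z)$. If $X\subseteq\Sb$ is closed and $h(X)\subseteq X$, then $h(X)=X$.
\end{lemma}
\begin{proof}
The M\"obius transformation $h$ is represented by the matrix
\[
M=\frac{\emm^{-\im\phi/2}}{\sin\beta}\begin{pmatrix}\mu&\mu b\\ b&1\end{pmatrix},
\]
which has determinant $1$ and trace $2\cos(\phi/2)/\sin\beta\in(0,2)$. Thus $M$ has distinct eigenvalues $\zeta,\overline{\zeta}\in\Sb$, and by~\eqref{eq:return} a sequence of positive powers $M^{n_j}$ tends to the identity matrix. Every $z\in X$ is then the limit of the iterates $h^{n_j}(z)$. These lie in the compact set $h(X)$, so $z\in h(X)$.
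\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}
We recall the statement.

\begin{thmDensity}
\statedensity
\end{thmDensity}
\begin{proof}
Replacing $\lambda$ by $\overline\lambda$ conjugates all fields, so we may assume that $\theta>0$. Let $X$ be the closure of $\{1\}\cup\{\xi(T):T\in\Tc\}$. It is enough to prove that $X=\Sb$. Indeed, the fields of the trees in $\Tc$ are then dense, and placing a new root above a tree applies the homeomorphism $z\mapsto\lambda g(z)$ of $\Sb$ to its field.

Let $S$ be the tree from Lemma~\ref{lem:extremal} and let $\mu=\xi(S)$. For $Y,Y'\subseteq\Sb$ write $Y\cdot Y'=\{yy':y\in Y,\ y'\in Y'\}$. Without leaving $\Tc$, we can add one branch to $S$, or give a new root two branches (as $d\geq2$). Since $g(1)=1$, the point $1$ corresponds to omitting a branch. Lemma~\ref{lem:recursion} and continuity therefore give
\[
\mu\, g(X)\subseteq X\qquad\text{and}\qquad\lambda\, g(X)\cdot g(X)\subseteq X.
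\]
By Lemma~\ref{lem:elliptic} the first inclusion is an equality, so $g(X)=\mu^{-1}X$. The second inclusion now reads $\lambda\mu^{-2}X\cdot X\subseteq X$. Equivalently, the nonempty closed set $W=\lambda\mu^{-2}X$ satisfies $W\cdot W\subseteq W$. For $\zeta\in W$, \eqref{eq:return} gives $\zeta^{-1}=\lim_j\zeta^{n_j-1}\in W$. Hence $W$ is a subgroup of $\Sb$.

Both $X$ and $g(X)=\mu^{-1}X$ are cosets of $W$, and both contain $1$. So $X=g(X)=W$. The one-vertex tree shows that $\lambda\in X$, and hence the group $X$ contains all the iterates $g^n(\lambda)$. From
\[
\frac{g(z)-1}{g(z)+1}=\frac{1-b}{1+b}\cdot\frac{z-1}{z+1}
\]
and $\lambda\neq\pm1$, we see that these iterates tend to $1$ and are all different from $1$. Their powers are therefore dense in $\Sb$, and so $X=\Sb$.
\end{proof}

\section{Fast implementation of fields}\label{sec:fast}

From now on $\Delta$, $b$ and $\lambda$ are fixed and satisfy the hypotheses of Theorem~\ref{thm:main}. In particular, the field of every tree lies in $\SQ$. We write $\size(\cdot)$ for the bit length of a number in $\CQ$.

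The next lemma uses the technique of covering by contractions, which comes from~\cite{BGGS} and is also used in~\cite[Section~7]{BGPR}. We let the contractions cover the whole circle at once, so that no expanding map is needed.

\begin{lemma}\label{lem:fast}
Given $w\in\SQ$ and a rational $\epsilon\in(0,1)$, one can compute in time polynomial in $\size(w)+\size(\epsilon)$ a tree $T\in\Tc$ with root degree $1$ and $|\xi(T)-w|\leq\epsilon$, together with the number $Z_T^-$.
\end{lemma}
\begin{proof}
Let $J=I(\pi/4)=\{z\in\Sb:|\Imag z|<\Real z\}$. By Theorem~\ref{thm:density} and compactness, there is a finite set $\mathcal F\subseteq\Tc$ of trees with root degree $1$ such that the open arcs $\xi(F)\,g(J)$, for $F\in\mathcal F$, cover $\Sb$. This set does not depend on the input. Let $\kappa=\frac{1-b^2}{1+b^2}<1$, and let $N$ be the least positive integer with $\frac{1+b}{1-b}\kappa^N\leq\epsilon$.

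Put $z_0=g^{-1}(w/\lambda)$. For $j=1,\dots,N$, use the covering to choose $F_j\in\mathcal F$ and $z_j\in J$ with
\[
z_{j-1}=\xi(F_j)\,g(z_j).
\]
Take a path $v_0v_1\cdots v_N$ rooted at $v_0$, and identify $v_j$ with the root of a copy of $F_j$ for $j=1,\dots,N$. The resulting tree $T$ has root degree $1$. It lies in $\Tc$, because each $v_j$ has at most two children. By Lemma~\ref{lem:recursion} we have $\xi(T)=\lambda g(y_0)$, where
\[
y_N=1,\qquad y_{j-1}=\xi(F_j)\,g(y_j)\quad\text{for }j=N,\dots,1.
\]

Let $\dist$ denote distance along $\Sb$. We claim that $\dist(y_j,z_j)\leq\kappa^{N-j}\pi/4$ for $0\leq j\leq N$. For $j=N$ this holds because $z_N\in J$. Suppose that it holds for some $j\geq1$. As $z_j\in J$, both $y_j$ and $z_j$ have arguments in $[-\pi/2,\pi/2]$. On this interval $\gamma'\leq\kappa$ by~\eqref{eq:gamma}, and the claim follows for $j-1$. Using~\eqref{eq:gamma} once more, we obtain
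\[
|\xi(T)-w|=|g(y_0)-g(z_0)|\leq\frac{1+b}{1-b}\dist(y_0,z_0)\leq\epsilon.
\]

It remains to bound the running time. We have $N=O(1+\log(1/\epsilon))$. The point $z_j$ is obtained from $w$ by applying $j+1$ M\"obius transformations from a fixed finite list, whose matrices can be scaled to have entries in $\mathbb{Z}[\im]$. So $\size(z_j)=O(\size(w)+j)$, and each $F_j$ can be found by trying all members of $\mathcal F$ in exact arithmetic. Finally, $T$ has $O(N)$ vertices, and~\eqref{eq:recursion} computes $Z_T^-$ using numbers with $O(N)$ bits.
\end{proof}

\section{Reduction}\label{sec:reduction}

Section~\ref{sec:prelims} states the problem from which we reduce and removes the restrictions on degrees and fields. Section~\ref{sec:search} uses the oracles to compute correlations, and Section~\ref{sec:proofmain} deduces Theorem~\ref{thm:main}. A \emph{multigraph} may have parallel edges but no loops.

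\subsection{Preliminaries}\label{sec:prelims}

\begin{theorem}[{\cite[Theorem~1.1]{KC}}]\label{thm:exact}
For every rational $b\in(0,1)$, it is $\numP$-hard to compute $Z_G(1,b)$ exactly for a given multigraph $G$.
\end{theorem}

More precisely, Kowalczyk and Cai show that the two-spin partition function with edge matrix $\left(\begin{smallmatrix}a&1\\1&a'\end{smallmatrix}\right)$ is $\numP$-hard to compute whenever $aa'\notin\{0,1,-1\}$, even on $3$-regular inputs. For $a=a'=1/b$ this function is $b^{-|E|}Z_G(1,b)$. Any loops can be deleted, since they do not affect $Z_G(1,b)$.

For a multigraph $G=(V,E)$ and a vector of fields $\mathbf x\in\Sb^V$, define
\[
Z_G(\mathbf x,b)=\sum_{\sigma:V\to\{+1,-1\}}b^{\delta(\sigma)}\prod_{v:\,\sigma(v)=+1}x_v.
\]
The next lemma simulates this quantity with the uniform field $\lambda$ and bounded degree. The equality gadget in its proof appears in~\cite[Section~9]{BGPR}, where it serves to study the case $\lambda=-1$.

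\begin{lemma}\label{lem:simulate}
Given a multigraph $G=(V,E)$, a vector $\mathbf x\in\SQ^V$ and a rational $\epsilon\in(0,1)$, one can compute a simple graph $H$ of maximum degree at most $\Delta$ and a nonzero $C\in\CQ$ such that
\[
\big|C\,Z_H(\lambda,b)-Z_G(\mathbf x,b)\big|\leq\epsilon.
\]
The running time is polynomial in the bit length of the input.
\end{lemma}
\begin{proof}
Consider a vertex of degree two with field $-1$, and sum over its spin. Together with its two edges, it contributes the factor
\begin{equation}\label{eq:equality}
\begin{cases}
1-b^2&\text{if both neighbours have spin $-1$,}\\
b^2-1&\text{if both neighbours have spin $+1$,}\\
b-b=0&\text{if the neighbours have different spins.}
\end{cases}
\end{equation}

Replace each vertex $v$ of $G$, of degree $k$ say, by a path $v_0v_1\cdots v_{2k}$. Attach the $k$ edges at $v$ to $v_2,v_4,\dots,v_{2k}$, one to each. The resulting graph $G'$ is simple and has maximum degree at most $3$. Define fields $\mathbf y$ on $G'$ by
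\[
y_{v_0}=x_v(-\lambda)^{-k},\qquad y_{v_{2j-1}}=-1,\qquad y_{v_{2j}}=\lambda\qquad(1\leq j\leq k).
\]
Now sum over the spins of the vertices with odd index. By~\eqref{eq:equality}, the path of $v$ contributes zero unless $v_0,v_2,\dots,v_{2k}$ have a common spin. It contributes $(1-b^2)^k$ if this spin is $-1$, and $(b^2-1)^k\lambda^ky_{v_0}=(1-b^2)^kx_v$ if it is $+1$. Hence
\begin{equation}\label{eq:split}
Z_{G'}(\mathbf y,b)=(1-b^2)^{2|E|}\,Z_G(\mathbf x,b).
\end{equation}

Let $U$ consist of the vertices of $G'$ whose index is zero or odd. They have degree at most $2$, and all other vertices have field $\lambda$. Let $n$ be the number of vertices of $G'$, and put $\epsilon'=\epsilon(1-b^2)^{2|E|}/(n2^n)$. For each $u\in U$, Lemma~\ref{lem:fast} gives a tree $T_u\in\Tc$ with root degree $1$ and $|\xi(T_u)-y_u|\leq\epsilon'$. Form $H$ from $G'$ by identifying each $u\in U$ with the root of $T_u$. Then $H$ has maximum degree at most $\Delta$, and summing over the non-root vertices of the trees gives
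\begin{equation}\label{eq:attach}
Z_H(\lambda,b)=Z_{G'}(\mathbf y',b)\prod_{u\in U}Z^-_{T_u},
\end{equation}
where $y'_u=\xi(T_u)$ for $u\in U$ and $y'_u=\lambda$ otherwise.

All fields have modulus $1$ and $b<1$. So replacing $\mathbf y$ by $\mathbf y'$ changes the weight of each configuration by at most $n\epsilon'$, and $|Z_{G'}(\mathbf y',b)-Z_{G'}(\mathbf y,b)|\leq n2^n\epsilon'$. By~\eqref{eq:split} and~\eqref{eq:attach}, the lemma holds with $1/C=(1-b^2)^{2|E|}\prod_{u\in U}Z^-_{T_u}$. This product is nonzero by Lemma~\ref{lem:recursion}.
\end{proof}

\subsection{The reduction}\label{sec:search}
For distinct vertices $u,v$ of a multigraph $G$, define their \emph{correlation}
\[
c_G(u,v)=\frac{1}{Z_G(1,b)}\sum_{\sigma}\sigma(u)\sigma(v)\,b^{\delta(\sigma)}\in[-1,1].
\]
It is the root of a linear function that Lemma~\ref{lem:simulate} lets us simulate.

\begin{lemma}\label{lem:probe}
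For $s\in\mathbb{Q}$, let $\mathbf x^s\in\SQ^V$ assign the field $\im$ to $u$, the field $(s+\im)/(s-\im)$ to $v$, and the field $1$ to every other vertex. Then
\[
(1-\im)(s-\im)\,Z_G(\mathbf x^s,b)=Z_G(1,b)\,\big(s-c_G(u,v)\big).
\]
\end{lemma}
\begin{proof}
Write $Z=Z_G(1,b)$ and $c=c_G(u,v)$. Prescribe the spins at $u$ and $v$, and sum $b^{\delta(\sigma)}$ over the remaining spins. Since $\delta(-\sigma)=\delta(\sigma)$, the result is $Z(1+c)/4$ if the prescribed spins agree and $Z(1-c)/4$ if they differ. Therefore
\begin{align*}
Z_G(\mathbf x^s,b)&=\frac Z4\Big((1+c)(1+x^s_ux^s_v)+(1-c)(x^s_u+x^s_v)\Big)\\
&=\frac Z4\cdot\frac{1+\im}{s-\im}\Big((1+c)(s-1)+(1-c)(s+1)\Big)
=\frac{1+\im}{2(s-\im)}\,Z\,(s-c).\qedhere
\end{align*}
\end{proof}

The idea of finding such a root with an approximation oracle goes back to~\cite{GJ,GG}. The search below is a one-dimensional analogue of the box shrinking of~\cite{BHR}.

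\begin{lemma}\label{lem:search}
Let $K=1.001$ and $\rho=\pi/40$, and suppose that we have an oracle for $\NormIsing$ or for $\ArgIsing$. Given a multigraph $G$, distinct vertices $u,v$ and a rational $\epsilon\in(0,1)$, one can compute a rational $\hat c\in[-1,1]$ with $|\hat c-c_G(u,v)|\leq\epsilon$, in time polynomial in the bit length of the input.
\end{lemma}
\begin{proof}
Write $c=c_G(u,v)$ and $Z=Z_G(1,b)$, and note that $Z\geq1$. We maintain an interval $[m-r,m+r]\subseteq[-1,1]$ that contains $c$, starting from $m=0$ and $r=1$.

Let $s\in\{m-2r,\,m,\,m+2r\}$. Then $|s|\leq2$, so $|(1-\im)(s-\im)|<4$. Apply Lemma~\ref{lem:simulate} to $G$ and $\mathbf x^s$ with error $r/80$, and multiply the resulting constant by $(1-\im)(s-\im)$. By Lemma~\ref{lem:probe}, this gives a graph $H_s$ of maximum degree at most $\Delta$ and a nonzero $C_s\in\CQ$ with $|C_sZ_{H_s}(\lambda,b)-Z\,(s-c)|\leq r/20$. Consequently,
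\begin{equation}\label{eq:relative}
\text{if }|s-c|\geq r/2,\text{ then }\quad C_sZ_{H_s}(\lambda,b)=Z\,(s-c)(1+\eta_s)\quad\text{with }|\eta_s|\leq1/10.
\end{equation}
In this case $Z_{H_s}(\lambda,b)\neq0$, so the oracle's answer on $H_s$ is a true approximation.

For each oracle we now give a test that answers ``left'' if $c\leq m-r/2$ and ``right'' if $c\geq m+r/2$. For other values of $c$ it may give either answer.

\smallskip\noindent\textbf{Test for $\NormIsing$.}
Let $\widehat N_\pm$ be the oracle's answers on $H_{m\pm2r}$, and put $N_\pm=|C_{m\pm2r}|\,\widehat N_\pm$. We have $|m\pm2r-c|=2r\pm(m-c)\geq r$, so~\eqref{eq:relative} gives
\[
\frac{9}{10K}\leq\frac{N_\pm}{Z\,\big(2r\pm(m-c)\big)}\leq\frac{11K}{10}.
\]
If $c\leq m-r/2$, then $N_+/N_-\geq\frac53\cdot\frac{9}{11K^2}>1$. Symmetrically, if $c\geq m+r/2$, then $N_-/N_+>1$. We compare the rational numbers $N_+^2$ and $N_-^2$, and answer ``left'' exactly when the first is larger.

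\smallskip\noindent\textbf{Test for $\ArgIsing$.}
Let $\widehat A$ be the oracle's answer on $H_m$, and put $\alpha=\widehat A+\Arg C_m$. If $|m-c|\geq r/2$, then by~\eqref{eq:relative} the number $\alpha$ is within $\rho+\arcsin(1/10)<\pi/3$ of an argument of the real number $m-c$. So $\cos\alpha>1/2$ if $c\leq m-r/2$, and $\cos\alpha<-1/2$ if $c\geq m+r/2$. We compute $\cos\alpha$ with additive error at most $1/2$, and answer ``left'' exactly when the result is positive.

\smallskip
The answer ``left'' implies that $c\in[m-r,m+r/2]$, and we replace $(m,r)$ by $(m-r/4,3r/4)$. The answer ``right'' implies that $c\in[m-r/2,m+r]$, and we replace $(m,r)$ by $(m+r/4,3r/4)$. After $j$ rounds, $r=(3/4)^j$ and $4^jm$ is an integer, so both numbers have $O(j)$ bits. After $O(1+\log(1/\epsilon))$ rounds we have $r\leq\epsilon$, and we return $\hat c=m$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proofmain}
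It remains to pass from correlations to the partition function. As in~\cite{BGPR}, we do this one edge at a time.

\begin{thmMain}
\statemain
\end{thmMain}
\begin{proof}
By Theorem~\ref{thm:exact}, it suffices to compute $Z_G(1,b)$ in polynomial time using either oracle. Let $G$ be a multigraph with $n$ vertices and edges $e_1,\dots,e_k$, where we may assume that $k\geq1$. Let $G_j$ be the spanning subgraph with edges $e_1,\dots,e_j$, and let $c_j$ be the correlation in $G_{j-1}$ of the two ends of $e_j$. Adding an edge $uv$ multiplies the weight of a configuration $\sigma$ by $\frac{1+b}2+\frac{1-b}2\sigma(u)\sigma(v)$. Since $Z_{G_0}(1,b)=2^n$, it follows that
\begin{equation}\label{eq:telescope}
Z_G(1,b)=2^n\prod_{j=1}^k\frac{Z_{G_j}(1,b)}{Z_{G_{j-1}}(1,b)}=2^n\prod_{j=1}^k\Big(\frac{1+b}2+\frac{1-b}2\,c_j\Big).
\end{equation}

Let $q$ be the denominator of $b$, so that $q^kZ_G(1,b)$ is an integer. Apply Lemma~\ref{lem:search} with $\epsilon=1/(3k2^nq^k)$ to obtain estimates $\hat c_j\in[-1,1]$, and substitute them for the $c_j$ in~\eqref{eq:telescope}. Each factor stays in $[b,1]$ and changes by at most $\epsilon$. The right-hand side therefore changes by at most $2^nk\epsilon=1/(3q^k)$. Multiplying by $q^k$ and rounding to the nearest integer gives $q^kZ_G(1,b)$ exactly. This proves that both problems are $\numP$-hard.

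Statement (a) is the case $\theta_b=0$. For (b), we have shown hardness at all but at most three points of $\SQ\setminus I(\theta_b)$, and $\SQ$ is dense in $\Sb$.
\end{proof}

\end{document}
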